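# Sharp front location for weakly monostable reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u+f(u)$ with $f(v)\sim rv|\ln v|^{-\alpha}$ as $v\to0$. For arbitrary initial data in any dimension, we determine the invasion time of each point to leading order. This gives the exact spreading speed and a necessary and sufficient condition for it to be finite. In dimension one, for regular tails, we locate the level sets with additive error $o(1)$, both for accelerating solutions and at the critical decay rate. One borderline speed is excluded from the $o(1)$ results.

## 1. Introduction and results

Consider
$$u_t=\Delta u+f(u),\qquad u(0,\cdot)=u_0:\mathbb R^d\to[0,1].$$
We assume $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $f'(1)<0$. Given $r,\alpha>0$, put
$$g(\psi)=r\psi^{-\alpha},\qquad \Theta(\psi)=\frac{\psi^{\alpha+1}}{r(\alpha+1)},\qquad f_0(v)=v\,g(1-\ln v).$$
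We use one of two conditions as $v\to0$:
$$\text{(F0)}\quad f(v)\sim f_0(v),\qquad\qquad \text{(F1)}\quad f(v)=f_0(v)(1+O(v)).$$
Both follow from Hypothesis 1.1 of Bouin, Coville and Zhang [3]. We write $U_c$ for the travelling wave of speed $c$, and $c^*>0$ for the minimal speed.

For $d=1$, call $u_0$ *front-like* if it is continuous and positive, $\liminf_{-\infty}u_0>0$, and $u_0(+\infty)=0$. In that case set
$$\varphi=1-\ln u_0,\qquad \tau=\Theta(\varphi).$$
For $\lambda\in(0,1)$, $x_\lambda(t)$ denotes any point with $u(t,x_\lambda(t))=\lambda$. Estimates are uniform in this choice.

### Previous results

The best results I know for this equation are those of [3], for front-like data in dimension one.

* If $u_0\lesssim e^{-\mu x^\beta}$ with $\beta\ge1/(\alpha+1)$, then $x_\lambda(t)\asymp t$ (Theorem 1.3). No speed is identified.
* For heavier, eventually monotone $C^2$ tails satisfying derivative conditions, $\tau(x_\lambda(t))\sim t$ (Lemma 1.4, which gives Theorem 1.5).
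* If moreover $\varphi$ is eventually concave, then $\varphi(x_\lambda(t))=\Theta^{-1}(t)+O(1)$ (Lemma 1.6). The resulting error in position is $O(x_\lambda^{1-\beta})$ for the tail $e^{-\mu x^\beta}$, and a constant factor for algebraic tails.

Nonlocal dispersal is treated in [4], and power-type degeneracy by Alfaro [1]. For KPP reactions, acceleration was established by Hamel and Roques [7], refined by Henderson [9], and extended to almost periodic media by Liang, Xu and Zhou [11]. Front locations up to $o(1)$ are classical for KPP fronts of finite speed (Bramson [5]) and for pushed fronts with exponentially bounded data (Rothe [12]; see also [10]). Spreading from general initial supports is surveyed in [8].

### Arbitrary initial data

Let $m(y)$ be the mean of $u_0$ over the unit ball centred at $y$. Define
$$\bar\tau(y)=\Theta(1-\ln m(y))\in(0,\infty],\qquad 
\mathcal T(x)=\inf_{y\in\mathbb R^d}\Big\{\bar\tau(y)+\frac{|x-y|}{c^*}\Big\}.$$

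**Theorem 1.** Assume (F0). For each $\varepsilon\in(0,1)$ there is $C=C(\varepsilon,f,d)$ such that, for every measurable $u_0:\mathbb R^d\to[0,1]$ that is not a.e. zero and every $x$,
$$u(t,x)\le\varepsilon\ \text{ if }\ 1\le t\le(1-\varepsilon)\mathcal T(x)-C,\qquad 
u(t,x)\ge1-\varepsilon\ \text{ if }\ t\ge(1+\varepsilon)\mathcal T(x)+C.$$

**Corollary 2.** Assume (F0) and let $u_0$ be front-like. The rightmost point $x_\lambda^+(t)$ of the level set satisfies
$$\limsup_{t\to\infty}\frac{x^+_\lambda(t)}t=\max\Big\{c^*,\ \limsup_{y\to+\infty}\frac y{\bar\tau(y)}\Big\}.$$
Thus the speed is finite if and only if $m(y)\le e^{-\mu y^{1/(\alpha+1)}}$ for some $\mu>0$ and all large $y$. If $-\ln u_0(x)\sim\mu x^{1/(\alpha+1)}$, then
$$\frac{x_\lambda(t)}t\to\max\{c^*,c_\mu\},\qquad c_\mu=\frac{r(\alpha+1)}{\mu^{\alpha+1}}.$$

### Location up to $o(1)$

Our regularity assumption on the tail is the following.

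**(R)** For large $x$, $\tau$ is $C^2$ and $\tau'>0$. As $x\to\infty$, $x\tau''/\tau'$ has a finite limit and $1/\tau'\to c_\infty\in(c^*,\infty]$.

It holds with $c_\infty=\infty$ for the model tails of [3]: $Ae^{-\mu x^\beta}$ with $\beta<1/(\alpha+1)$, $Ax^{-\beta}$, and $A(\ln x)^{-\beta}$. It holds with $c_\infty=c_\mu$ for $Ae^{-\mu x^{1/(\alpha+1)}}$ when $c_\mu>c^*$.

Fix $\lambda\in(0,1)$ and normalise $U_c(0)=\lambda$. Fix $\psi_0>1$ with $4g(\psi_0)<(c^*)^2$. For large $y$ put
$$c=c(y)=\varphi'(y)+\frac1{\tau'(y)},\qquad D=\sqrt{c^2-4g(\psi)},\qquad T_\lambda(y)=\int_{u_0(y)}^\lambda\frac{dv}{f(v)},$$
$$\mathsf t(y)=T_\lambda(y)+\int_{\psi_0}^{\varphi(y)}\frac{2\,d\psi}{D(c+D)},\qquad 
\mathsf x(y)=y+\int_{\psi_0}^{\varphi(y)}\frac{2\,d\psi}{D}+\frac\alpha c\ln\varphi(y).$$
The function $\mathsf t$ is continuous and $\mathsf t(y)\sim\tau(y)\to\infty$, so it takes all large values.

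**Theorem 3.** Assume (F1), and let $u_0$ be front-like and satisfy (R). Then
$$x_\lambda(\mathsf t(y))=\mathsf x(y)+\kappa+o(1)\qquad(y\to\infty),$$
where $\kappa$ depends only on $f,\lambda,\psi_0,c_\infty$. If $c_\infty=\infty$, then $\kappa=0$. If $c_\infty<\infty$, then also $u(t,x_\lambda(t)+\cdot)\to U_{c_\infty}$ uniformly.

**Theorem 4.** Assume (F1), and let $u_0$ be front-like with $\limsup_{x\to\infty}x/\tau(x)<c^*$. Then there is $x_0$ such that $u(t,x)-U_{c^*}(x-c^*t-x_0)\to0$ uniformly in $x$.

The estimates of [3] rest on comparison with the equation without diffusion. Theorem 3 shows exactly how accurate that approximation is. Let $u^{\rm ode}$ solve $\partial_tu^{\rm ode}=f(u^{\rm ode})$ with datum $u_0$. Its $\lambda$-level is at $Y=Y_\lambda(t)=T_\lambda^{-1}(t)$.

**Corollary 5.** Under the assumptions of Theorem 3,
$$x_\lambda(t)=Y+(1+o(1))\,\varphi(Y)\tau'(Y)+o(1).$$
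Moreover, $\|u(t)-u^{\rm ode}(t)\|_\infty\to0$ if and only if $\varphi\,\tau'^2\to0$ at $+\infty$.

For the tail $Ae^{-\mu x^\beta}$ we have $\varphi\tau'\sim\beta\mu^{\alpha+2}x^{\beta(\alpha+2)-1}/r$. So the accelerating range $\beta<1/(\alpha+1)$ contains two further thresholds:
$$x_\lambda-Y_\lambda\to0\iff\beta<\frac1{\alpha+2},\qquad\quad 
\|u-u^{\rm ode}\|_\infty\to0\iff\beta<\frac2{2\alpha+3}.$$
For the algebraic and logarithmic tails, $x_\lambda=Y_\lambda+o(1)$.

As an example at the critical rate, let $u_0=e^{1-\mu x^{1/(\alpha+1)}}$ for large $x$, with $c_\mu>c^*$ and $\alpha>1$. Then
$$x_\lambda(t)=c_\mu t+\frac{(r(\alpha+1)t)^{1/(\alpha+1)}}{c_\mu}+\frac{\alpha\ln t}{(\alpha+1)c_\mu}+\text{const}+o(1).\tag{1}$$

Theorems 3 and 4 cover all tails $Ae^{-\mu x^\beta}$ except $\beta=1/(\alpha+1)$ with $c_\mu=c^*$. In that case we prove only $x_\lambda(t)\sim c^*t$.

### Conventions and classical facts

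Extend $f$ by $0$ below $0$ and affinely above $1$, so that $f\in C^1(\mathbb R)$. Put $L=\|f'\|_\infty$ and $N[w]=w_t-\Delta w-f(w)$. Besides the comparison principle and parabolic estimates, we use two classical facts [2, 13], stated here for $f'(0)=0$.

**(W)** A solution $U_c:\mathbb R\to(0,1)$ of $U''+cU'+f(U)=0$ with $U(-\infty)=1$ and $U(\infty)=0$ exists exactly for $c\ge c^*$. It is unique up to translation, and $U_c'<0$. The function $p_c(v)=|U_c'(U_c^{-1}(v))|$ is continuous in $(c,v)$. As $v\to1$, $p_c(v)/(1-v)$ tends to the positive root $\nu_c$ of $\nu^2+c\nu=|f'(1)|$. As $v\to0$, $p_c(v)/v$ tends to $0$ if $c>c^*$, and to $c^*$ if $c=c^*$.

**(S)** If $u_0$ is not a.e. zero and $0\le c<c^*$, then $\inf_{|x|\le ct}u(t,x)\to1$. This holds when $\liminf_{v\to0}v^{-1-2/d}f(v)>0$, hence under (F0). For front-like data it follows by translation that $\inf_{x\le ct}u(t,x)\to1$.

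## 2. Estimates on waves, uniform in the speed

Fix $c_0>c^*$. Constants in this section are independent of $c\in[c_0,\infty)$. Write $U=U_c$ and $b=-U''/U'$. Then
$$f(U)=(c-b)|U'|,\qquad b'=b^2-cb+f'(U),\qquad b(-\infty)=-\nu_c\in[-L/c,0).\tag{2}$$

**Lemma 6.**

(a) We have $|b|\le4L/c$ and $c-b\asymp c$. Also $b\to0$ as $U\to0$, uniformly in $c$.

(b) There is $\sigma\in C^2(\mathbb R)$ with $\sigma(0)=0$ and
$$\sigma''+(c-2b)\sigma'=c,\qquad \sigma'\asymp1,\qquad|\sigma'-1|\le C/c^2,\qquad|\sigma''|\le C.$$

*Proof.* (a) By (2), $b'>0$ when $b=-2L/c$, so $b>-2L/c$. If $c^2>4L$, then $b'<0$ when $b=2L/c$, so $b<2L/c$. Otherwise $b<c\le4L/c$. It remains to treat $c$ in a compact set.

For fixed $c$, the bounded function $b$ solves $b'=b(b-c)+o(1)$ at $+\infty$, so it tends to $0$ or $c$. The limit $c$ would give $|U'|/U\to c$, contrary to (W).

For $\eta<c^*/2$, the interval $[-\eta,\eta]$ is forward invariant for $b$ on any half-line $[z_1,\infty)$ where $|f'(U)|<\eta c^*/2$. Since $b=c-f(U)/p_c(U)$ is continuous in $(c,U)$, compactness makes the convergence uniform.

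Near $U=1$ we have $f'(U)<0$, so $b<0$ there by (2). For intermediate values of $U$, the function $c-b=f/p_c$ is positive and continuous. Thus $c-b\asymp c$.

(b) Take
$$\sigma'(z)=c\int_0^\infty\exp\Big(-\int_{z-\ell}^z(c-2b)\Big)\,d\ell.$$
By the proof of (a), $c-2b\ge c/2$ outside an interval of bounded length, which is empty if $c^2\ge16L$. Also $|c-2b|\le Cc$. Hence $\sigma'\asymp1$. For large $c$, $\sigma'$ lies between the two numbers $c/(c\pm8L/c)$. Finally, $\sigma''=c(1-\sigma')+2b\sigma'$. ∎

Along the wave put
$$\psi=1-\ln U,\qquad K=\psi_z=|U'|/U,\qquad\omega=\psi^{-\alpha-1}.$$
For $\psi\ge\psi_0$ let $k=k_c(\psi)=(c-D)/2$, with $D=\sqrt{c^2-4g(\psi)}$. Then
$$k(c-k)=g,\qquad D\asymp c,\qquad k\asymp K\asymp g/c,\qquad|k_\psi|\le C\omega/c,\qquad\partial_c\ln k=-1/D.$$

**Lemma 7.** Assume (F1). For $\psi\ge\psi_0$,
$$|b-k|\le C\omega,\qquad|\ln(K/k)|\le C\omega,\qquad|\sigma'-c/D|\le C\omega/c.$$

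*Proof.* Let $M$ be a large constant. Where $\psi^{\alpha+1}\le Mc$, the first and third bounds follow from Lemma 6, because $1/c\le M\omega$.

Consider the half-line where $\psi^{\alpha+1}\ge Mc$. Set $\tilde b=c-g/K$. By (2) and (F1),
$$\tilde b-b=O(ce^{-\psi})=O(\omega).$$
Since $K_z=K(K-b)$, we have $\tilde b_z=g-g'-b(c-\tilde b)$. Hence $e_1=\tilde b-k$ satisfies
$$(e_1)_z+(c-\tilde b-k)e_1=-g'-k_\psi K+(\tilde b-b)(c-\tilde b)=O(c\omega).$$
For $M$ large, $c-\tilde b-k\ge c/2$, $c-2b\ge c/2$ and $|\omega_z|\le c\omega/4$ on this half-line. At its endpoint $|e_1|\le C\omega$. So $\pm C'\omega$ are barriers for $e_1$ when $C'$ is large, which proves the first bound.

Similarly, $e_2=\sigma'-c/D$ satisfies
$$(e_2)_z+(c-2b)e_2=\frac{2c(b-k)}D-\Big(\frac cD\Big)_z=O(\omega),$$
and $\pm C'\omega/c$ are barriers. This proves the third bound.

The second follows from $K/k=(1+O(e^{-\psi}))(c-k)/(c-b)$ and $K\asymp k$. ∎

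**Lemma 8.** Assume (F1). For a number $\varphi\ge\psi_0$, let $Z=U_c^{-1}(e^{1-\varphi})$ and $T=\int_{e^{1-\varphi}}^\lambda dv/f(v)$. As $\varphi\to\infty$ and $c\to c_\infty\in(c^*,\infty]$,
$$cT-Z=\int_{\psi_0}^\varphi\frac{d\psi}{c-k}+\frac\alpha c\ln\varphi+\kappa+o(1),\qquad
\sigma(Z)-Z=\int_{\psi_0}^\varphi\frac{2\,d\psi}D+O(\ln\varphi).$$
Here $\kappa=\kappa(f,\lambda,\psi_0,c_\infty)$, and $\kappa=0$ if $c_\infty=\infty$.

*Proof.* By (2), $T=\int_0^Zdz/(c-b)$. The identity $\frac c{c-b}=1+\frac bc+\frac{b^2}{c(c-b)}$ gives
$$cT-Z=\frac1c\ln\frac{|U'(0)|}{|U'(Z)|}+\frac1c\int_{e^{1-\varphi}}^\lambda\frac{b^2}{f(v)}\,dv,$$
where $b$ is evaluated at $U=v$. By (2), the logarithm equals $\varphi+\alpha\ln\varphi+O(1)$.

We have $|dv|/f=(1+O(e^{-\psi}))\,|d\psi|/g$. By Lemma 7, $|b^2-k^2|/g\le C\omega$, which is integrable in $\psi$. So the integral equals $\int_{\psi_0}^\varphi k^2g^{-1}d\psi+O(1)$.

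If $c_\infty<\infty$, both $O(1)$ terms converge, by continuity in $c$ and dominated convergence. If $c_\infty=\infty$, they vanish in the limit after division by $c$. Since $(1+k^2/g)/c=1/(c-k)$, the first formula follows.

For the second, write $\sigma(Z)-Z=\int_0^Z(\sigma'-1)\,dz$. The part between $z=0$ and $\psi=\psi_0$ has length $O(c)$ and contributes $O(1)$. On the rest,
$$\sigma'-1=\frac{2k}D+O\Big(\frac\omega c\Big),\qquad dz=(1+O(\omega))\frac{d\psi}k,\qquad\frac\omega{ck}\asymp\frac1\psi.$$
Integrating gives the claim. ∎

## 3. Proof of Theorem 1 and Corollary 2

**Lower bound.** Fix $0<\rho<\rho_1<r$. For $A_0$ large, $f(e^{-\psi})\ge\rho_1e^{-\psi}\psi^{-\alpha}$ when $\psi\ge A_0$. Let
$$w=e^{-A(t)-q},\qquad q=B(t)|x-y|^2,\qquad A'=-\rho A^{-\alpha},\qquad B=A^{-\alpha-1/2}.$$
We have $B'\ge0$ and $(A+q)^{-\alpha}\ge A^{-\alpha}-\alpha qA^{-\alpha-1}$. So, as long as $A\ge A_0$,
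$$\frac{N[w]}w\le(\rho-\rho_1)A^{-\alpha}+2dB+q\,(\alpha\rho_1A^{-\alpha-1}-4B)\le0,$$
after enlarging $A_0$.

Suppose $m(y)>0$, and put $\phi=1-\ln m(y)$. For $s\ge1$,
$$u(s,x)\ge e^{s\Delta}u_0(x)\ge C^{-1}s^{-d/2}e^{-\phi-|x-y|^2/s}.$$
Given $\eta>0$, take $A_1=(1+\eta)\phi+C_1$ and $s_1=A_1^{\alpha+1/2}$. If $C_1\ge A_0$ is large, independently of $\phi$, then $u(s_1,x)\ge e^{-A_1-|x-y|^2/s_1}$.

Start $w$ at time $s_1$ with $A(s_1)=A_1$. It reaches $A=A_0$ at a time
$$s_2\le A_1^{\alpha+1/2}+\frac{A_1^{\alpha+1}}{\rho(\alpha+1)}\le(1+\varepsilon)\bar\tau(y)+C,$$
provided $\eta$ and $r-\rho$ are small. Then $u(s_2,y+\cdot)$ dominates a Gaussian independent of $u_0$ and $y$. By (S), $u(t,x)\ge1-\varepsilon$ whenever $t\ge s_2+(1+\varepsilon)|x-y|/c^*+C$. Optimising over $y$ proves the lower bound.

**Upper bound.** By translation it suffices to treat the point $0$. Put $\mathcal T_0=\mathcal T(0)$ and
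$$\Psi(y)=\Theta^{-1}\big((\mathcal T_0-|y|/c^*)_+\big).$$
Then $m\le e^{1-\Psi}$ and $|\Psi(x)-\Psi(y)|\le C(1+|x-y|)$. Therefore
$$u(1,x)\le e^Le^\Delta u_0(x)\le C\int e^{-|x-y|^2/8}m(y)\,dy\le C_2e^{-\Psi(x)}.\tag{3}$$

Fix $c>c^*$ and $\eta>0$, and let $U=U_c$. Choose $\delta\in(0,1)$ so small that
$$f((1+\delta)v)\le(1+\delta)(1+\eta)f(v)\quad\text{on }[0,1].$$
This is possible by (F0) near $0$, by monotonicity of $f$ near $1$, and by continuity in between.

By (2) and Lemma 6, $\Theta(1-\ln U(z))\sim z/c$ as $z\to\infty$. Since $c>c^*$, there is $z_1$ such that
$$(1+\delta)U(z-z_1)\ge\min\{1,C_2e^{-\Theta^{-1}(z_+/c^*)}\}\quad\text{for all }z.\tag{4}$$
Let $\varrho(x)=(|x|^2+\eta^{-2})^{1/2}$ and $c'=c+\eta\,(d+1+\sup(c-b))$. Define
$$\bar u=(1+\delta)U(z),\qquad z=c^*\mathcal T_0-z_1-c'(t-1)-\varrho(x).$$
By (3) and (4), $\bar u(1,\cdot)\ge u(1,\cdot)$. Using $\Delta\varrho\le d\eta$, we find
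$$\frac{N[\bar u]}{(1+\delta)|U'|}\ge c'-c-\eta(c-b)-\Delta\varrho+b(1-|\nabla\varrho|^2)\ge\eta+\frac{b(z)}{\eta^2\varrho^2}.$$
For $M$ large, the right side is nonnegative if $z\ge M$ or $\varrho\ge M$. One of these holds at every $x$ as long as
$$c'(t-1)\le c^*\mathcal T_0-z_1-2M.$$
For such $t\ge1$ we get $u(t,0)\le2U(2M-1/\eta)\le\varepsilon$, after enlarging $M$. Choosing $c$ and then $\eta$ so that $c^*/c'\ge1-\varepsilon$ completes the proof. ∎

**Proof of Corollary 2.** Theorem 1 gives $\mathcal T(x_\lambda(t))\sim t$. It also gives $x_\lambda^+(t)\ge x$ for $t\ge(1+\varepsilon)\mathcal T(x)+C$, when $\varepsilon<1-\lambda$.

For $x>0$ we have $\mathcal T(x)\le\min\{\bar\tau(x),\bar\tau(0)+x/c^*\}$. Conversely, if $0\le\gamma\le1/c^*$ and $\bar\tau(y)\ge\gamma y-C$ for all $y$, then $\mathcal T(x)\ge\gamma x-C$. Hence
$$\liminf_{x\to\infty}\frac{\mathcal T(x)}x=\min\Big\{\frac1{c^*},\ \liminf_{y\to\infty}\frac{\bar\tau(y)}y\Big\},$$
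and $\mathcal T(x)/x$ converges if $\bar\tau(y)/y$ does. All the assertions follow. ∎

## 4. Proof of Theorem 3

For each final time $t$, we compare $u$ with a single wave, nearly tangent to $u_0$ at a suitable point $y$. We bend this wave to obtain barriers. The bending stays small along one space-time curve, which starts at $y$ and arrives near the level $\lambda$ at time $t$.

### 4.1 Barriers

Let $c\ge c_0$, $t\ge1$ and $a,Z\in\mathbb R$. For $0\le s\le t$ define
$$\xi=\sigma(z)-\sigma(Z)+cs,\qquad G(\xi)=\sqrt{t^2+\xi^2}-t,$$
$$H(s,\xi)=\varepsilon\Big[1+\frac{\Lambda s}t+\Big(1+\frac st\Big)G(\xi)\Big],\qquad X^\pm(s,z)=a+cs+z\pm H(s,\xi).$$
We will use the elementary bounds
$$|G'|\le1,\quad0\le G''\le\frac1t,\quad G'^2\le\frac{2G}t,\quad\frac13\min\Big\{|\xi|,\frac{\xi^2}t\Big\}\le G\le\frac{\xi^2}{2t}.\tag{5}$$

**Lemma 9.** There are $\Lambda,\varepsilon_0>0$, depending only on $f$ and $c_0$, such that for $0<\varepsilon\le\varepsilon_0$ we have $\frac12\le X_z^\pm\le2$. Moreover, the functions $w^\pm$ defined on $[0,t]\times\mathbb R$ by $w^\pm(s,X^\pm(s,z))=U_c(z)$ satisfy
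$$\pm N[w^\pm]\ge\frac\varepsilon{2t}|U_c'(z)|.$$

*Proof.* Let $h(s,z)=\pm H(s,\xi)$. Then $|h_z|\le C\varepsilon$, which gives the first claim. The chain rule and (2) give
$$N[w^\pm]=\frac{|U_c'|}{1+h_z}\Big[h_s-(c-2b)h_z-\frac{h_{zz}}{(1+h_z)^2}-\frac{bh_z^2}{1+h_z}\Big].$$
By the equation for $\sigma$,
$$h_s-(c-2b)h_z=\pm(H_s+\sigma''H_\xi),\qquad h_{zz}=\pm(\sigma'^2H_{\xi\xi}+\sigma''H_\xi).$$
The terms linear in $H_\xi$ cancel. By Lemma 6 and (5), $\pm$ the bracket is at least
$$H_s-C(|H_{\xi\xi}|+H_\xi^2)\ge\frac\varepsilon t\big(\Lambda+G-2C-8C\varepsilon G\big).$$
Take $\Lambda=2C+1$ and $\varepsilon_0\le1/(8C)$. ∎

### 4.2 Choice of the wave

The nonincreasing functions $\inf_{x'\le x}u_0(x')$ and $\sup_{x'\ge x}u_0(x')$ enclose $u_0$ and equal it for large $x$. By comparison we may assume that $u_0$, and hence $u(t,\cdot)$, is nonincreasing.

Fix $c_0\in(c^*,c_\infty)$. Since $\varphi'=g(\varphi)\tau'\to0$, we have $c(x)\to c_\infty$. Choose $R$ so large that on $[R,\infty)$ the regularity in (R) holds, $c(x)\ge c_0$, $\varphi\ge\psi_0$ and $\varphi'<c(x)/2$. There $\varphi'(c(x)-\varphi')=g(\varphi)$, so
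$$\varphi'(x)=k_{c(x)}(\varphi(x)).\tag{6}$$

By (R), $\tau'\asymp\tau'(x)$ on $[x/2,x]$, so $x\tau'\le C\tau$. Differentiating $c=g(\varphi)\tau'+1/\tau'$ and using $|g'(\varphi)|\le C/\tau$ gives
$$\frac{|c'(x)|}{c(x)}\le C\Big(\frac{g(\varphi)}x+\frac{|\tau''|}{\tau'}\Big)=O(1/x).\tag{7}$$
If $c_\infty<\infty$, the limit of $x\tau''/\tau'$ must be $0$, and (7) improves to $o(1/x)$.

Fix $\varepsilon\le\varepsilon_0$ and let $y\to\infty$. In Lemma 9 take
$$c=c(y),\qquad t=\mathsf t(y),\qquad Z=U_c^{-1}(u_0(y)),\qquad a=y-Z.$$
Note that $t\sim\tau(y)$ and $t/y\to1/c_\infty$. Since $c-k=(c+D)/2$, Lemma 8 gives
$$a+ct=\mathsf x(y)+\kappa+o(1),\qquad\sigma(Z)-ct=O(\ln t).$$
So $G(\xi)\to0$ at $s=t$ for bounded $z$. For such $z$,
$$X^\pm(t,z)=\mathsf x(y)+\kappa+z\pm(1+\Lambda)\varepsilon+o(1).\tag{8}$$

To compare at time $0$, set $\zeta(x)=U_c^{-1}(u_0(x))$ for $x\ge R$. Then $\zeta(y)=Z$ and $\zeta'=\varphi'/K$. By (6), Lemma 7 and $\partial_c\ln k=-1/D$,
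$$|\ln\zeta'(x)|\le C\Big|\ln\frac{c(x)}{c(y)}\Big|+\frac C{\tau(x)}.\tag{9}$$
The ordering
$$w^-(0,x)\le u_0(x)\le w^+(0,x)\tag{10}$$
is equivalent to $X^-(0,\zeta(x))\le x\le X^+(0,\zeta(x))$.

Put $\ell=|x-y|$ and $Q=1+\min\{\ell,\ell^2/t\}$, and note that $\ell/t\le t^{-1/2}Q$. Suppose $\zeta'\asymp1$ between $x$ and $y$. Then $|\sigma(\zeta(x))-\sigma(Z)|\asymp\ell$. By (5), there is a constant $C_3$ such that (10) follows from
$$\Big|\int_y^x(1-\zeta')\Big|\le\frac{\varepsilon Q}{C_3}.\tag{11}$$

### 4.3 The case $c_\infty=\infty$

Here $t=o(y)$. Let $\ell\le\theta y$, where $0<\theta\le1/2$. Then $\tau(x)\asymp t$, and (7) and (9) give $|\zeta'-1|\le C(\ell/y+1/t)$ and $\zeta'\asymp1$. The left side of (11) is therefore at most
$$C\Big(\frac{\ell^2}y+\frac\ell t\Big)\le C\Big(\theta+\frac ty+t^{-1/2}\Big)Q.$$
Fix $\theta$ small in terms of $\varepsilon$. Then (10) holds for $|x-y|\le\theta y$ and $y$ large.

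The functions $(u-w^+)_+$ and $(w^--u)_+$ are subsolutions of $v_s=v_{xx}+Lv$. Initially they are at most $\mathbf 1_{\{|x-y|>\theta y\}}$. At time $t$ and for $|x-y|\le\theta y/2$, they are thus at most
$$2\exp\Big(Lt-\frac{\theta^2y^2}{16t}\Big)\le e^{-y}.$$
By (8), the points $X^\pm(t,\pm\varepsilon)$ equal $y+O(\varphi(y))=y+o(y)$, so they lie in this range.

By (7), $c\le y^C$. Hence, by (2), $|U_c(\pm\varepsilon)-\lambda|\ge\varepsilon/(Cc)>e^{-y}$ for large $y$. It follows that
$$u(t,X^+(t,\varepsilon))<\lambda<u(t,X^-(t,-\varepsilon)).$$
Monotonicity and (8) give $|x_\lambda(t)-\mathsf x(y)|\le(2+\Lambda)\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, this case is proved.

### 4.4 The case $c_\infty<\infty$

Now $t\asymp y$, and $\zeta'\asymp1$ on $[R,\infty)$ by (9). For $x\ge y/2$, the improved form of (7) and the convergence of $c(x)$ give
$$|\zeta'-1|\le o(1)\min\{1,\ell/t\}+C/t.$$
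For $R\le x\le y/2$ we have $Q\asymp t$, while $\int_R^y|1-\zeta'|=o(t)$ by (9). So (11), and hence (10), holds on all of $[R,\infty)$ for large $y$.

It remains to handle $x\le R$. Put $\delta=t^{-2}$ and $z_R=\zeta(R)=O(1)$. For $s\le\sqrt t$ we have $a+cs+z_R=R+o(t)$ and $|\xi(s,z_R)|\ge t/C$. Therefore $\pm(X^\pm(s,z_R)-R)\ge\varepsilon t/C$. By (2), $U_c\to1$ exponentially at $-\infty$, uniformly for bounded $c$. Consequently
$$w^+(0,R)\ge1-\delta,\qquad\sup_{s\le\sqrt t}w^-(s,R)\to0.\tag{12}$$

Take a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,1]$. Put $\tilde w^\pm=w^\pm\pm\delta\chi(w^\pm)$. With $w=w^\pm$,
$$N[\tilde w^\pm]=(1\pm\delta\chi')N[w]\pm\delta\big(\chi'f(w)-\chi''w_x^2\big)+f(w)-f(w\pm\delta\chi).$$
The terms after the first vanish for $w\le1/4$. They have the sign $\pm$ for $w$ in a fixed neighbourhood of $1$, where $f'<0$. In between they are $O(t^{-2})$, while $\pm N[w]\ge\varepsilon/(Ct)$. So $\tilde w^+$ is a supersolution and $\tilde w^-$ a subsolution for large $y$.

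By (10) and (12), $u_0\le\tilde w^+(0,\cdot)$ on $\mathbb R$. Thus $u(t,\cdot)\le\tilde w^+(t,\cdot)$.

For the lower bound, (S) gives $\inf_{s\ge0}u(s,R)>0$. By (10), (12) and comparison on a half-line, $u\ge w^-$ on $[0,\sqrt t]\times[R,\infty)$.

By (S) again, there is $s_0$ such that $f(u)\ge\frac12|f'(1)|(1-u)$ in the region $s\ge s_0$, $x\le c^*s/2$. For small fixed $\gamma>0$, comparison in that region gives
$$1-u\le e^{-\gamma(s-s_0)}+e^{\gamma(x-c^*s/2)}.$$
Hence $u(\sqrt t,x)\ge1-\delta\ge\tilde w^-(\sqrt t,x)$ for $x\le R$. So $u\ge\tilde w^-$ on $\mathbb R$ at time $\sqrt t$, and therefore at time $t$.

We have shown $w^--\delta\le u\le w^++\delta$ at time $t$. Since $\varepsilon$ is arbitrary, (8) gives
$$u(t,\mathsf x(y)+\kappa+z)\to U_{c_\infty}(z)$$
for every $z$. By monotonicity the convergence is uniform. This proves Theorem 3. ∎

### 4.5 Proof of Corollary 5 and of (1)

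As $\psi\to\infty$, $D/c\to1$ uniformly in $c$. Therefore
$$\mathsf t(y)-T_\lambda(y)\sim\varphi(y)/c^2,\qquad\mathsf x(y)-y\sim2\varphi(y)/c.$$
Also $T_\lambda'\sim\tau'\sim1/c$. Both $\tau'$ and $\varphi$ change by a factor $1+o(1)$ within distance $O(\varphi(y))=o(y)$ of $y$. Hence $Y_\lambda(\mathsf t(y))-y\sim\varphi(y)/c$.

Subtracting gives the first claim. When $c_\infty<\infty$, the constant $\kappa$ is absorbed because $\varphi\tau'\to\infty$.

Next,
$$\int_\lambda^{u^{\rm ode}(t,x_\lambda(t))}\frac{dv}{f(v)}=t-T_\lambda(x_\lambda(t))=-(1+o(1))\,\varphi(Y)\tau'(Y)^2+o(1).$$
So $u^{\rm ode}(t,x_\lambda(t))\to\lambda$ if and only if $\varphi\tau'^2\to0$. This proves necessity. For sufficiency, apply it to a fine finite grid of levels $\lambda$, and use that $u^{\rm ode}(t,\cdot)$ decreases on $[R,\infty)$ and tends to $1$ uniformly on $(-\infty,R]$.

In the setting of (1), $\tau=y/c_\mu$, $c=c_\mu+O(\varphi^{-\alpha})$, and $g$ is integrable at infinity. Also $T_\lambda-\tau$ converges, by (F1). Up to convergent terms,
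$$\mathsf t=\frac y{c_\mu}+\frac\varphi{c_\mu^2},\qquad\mathsf x=y+\frac{2\varphi+\alpha\ln\varphi}{c_\mu}.$$
Finally, $\Theta(\varphi)=\mathsf t+O(\varphi)$ gives $\varphi=\Theta^{-1}(\mathsf t)+O(\varphi^{1-\alpha})$, and (1) follows. ∎

## 5. Proof of Theorem 4

We follow the scheme of Fife–McLeod [6] and Rothe [12], with a sub-exponential correction in place of an exponential one.

Let $U=U_{c^*}$, $z=x-c^*t$ and $\hat u(t,z)=u(t,x)$. Choose $c_1,c_2$ with $\limsup x/\tau(x)<c_1<c_2<c^*$, and set
$$V(z)=\exp\big(1-\Theta^{-1}(z/c_1)\big).$$
Then $u_0\le V$ near $+\infty$, $V'=-f_0(V)/c_1$, and $V''=o(f_0(V))$.

Fix $\theta\in(0,1/4)$ with $(1-2\theta)^{-\alpha}<c_2/c_1$. For large $A$ define
$$q(t,z)=V\big(A+z_++(c^*-c_2)t\big),\qquad h(t)=\int_0^tq(s,0)^\theta ds,\qquad W_A^\pm=U(z\mp h(t))\pm q.$$
Note that $h(\infty)\to0$ as $A\to\infty$.

**Step 1: $W_A^\pm$ are super- and subsolutions for large $A$.** The corner at $z=0$ has the correct sign. Elsewhere, with $U$ evaluated at $z\mp h$,
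$$\pm N[W_A^\pm]=h'|U'|+(q_t-q_{zz}-c^*q_z)\mp\big(f(U\pm q)-f(U)\big).$$
Fix $M$ large, and consider three regions. Below, $o(1)$ refers to $A\to\infty$.

* Suppose $z\le-M$. The last term is at least $\frac12|f'(1)|q$, and the middle term is $o(q)$.
* Suppose $z>-M$ and $U\ge q^{1-2\theta}$. This includes $-M<z\le0$ for large $A$. The last two terms are $O(q)$, and $q\le q(t,0)^{2\theta}U$. By (W), the first term is at least $q(t,0)^\theta U/C$, so it dominates.
* Suppose $z>0$ and $U<q^{1-2\theta}$. The middle term equals $(c_2/c_1+o(1))f_0(q)$. It dominates the last term, because (F1) gives
$$|f(U\pm q)-f(U)|\le q\sup_{(0,2q^{1-2\theta}]}f_0'+Cq^{2-4\theta}\le\big((1-2\theta)^{-\alpha}+o(1)\big)f_0(q).$$

**Step 2: trapping.** Fix such an $A$. We have $W_A^+(0,z)\ge1$ near $-\infty$, and $W_A^+(0,z)\ge V(A+z_+)$ everywhere. So a translate of $W_A^+(0,\cdot)$ lies above $u_0$.

Also $\sup W_A^-(0,\cdot)<1$, and $W_A^-(0,z)\le0$ near $+\infty$, since $U(z)=e^{-(c^*+o(1))z}$. By (S), a translate of $W_A^-(0,\cdot)$ lies below $\hat u(t_0,\cdot)$ for some $t_0$.

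Thus, for some $z_1,z_2$, as $t\to\infty$ and uniformly in $z$,
$$U(z-z_1)-o(1)\le\hat u(t,z)\le U(z-z_2)+V\big(A+(z-z_2)_++(c^*-c_2)t\big).\tag{13}$$

**Step 3: convergence along a sequence.** By (13), a sequence of time translates of $\hat u$ converges to an entire solution $W$ lying between two translates of $U$. By parabolic estimates, $W$, $W_z$, $W_{zz}$ and $W_t$ are $O(\min\{1,e^{-3c^*z/4}\})$. Hence the energy
$$E(t)=\int_{\mathbb R}e^{c^*z}\Big(\tfrac12W_z^2-\int_0^Wf\Big)dz$$
is bounded, and $E'=-\int e^{c^*z}W_t^2\,dz$.

Along some sequence of times, $W$ therefore converges to a stationary solution between two translates of $U$. By (W), this solution is $U(\cdot-x_0)$ for some $x_0$. A diagonal argument and (13) give $t_n\to\infty$ with $\hat u(t_n,\cdot)\to U(\cdot-x_0)$ uniformly.

**Step 4: stability.** Fix any large $A'$. We claim that for large $n$,
$$|\hat u(t_n,z+x_0)-U(z)|\le V(A'+z_+)\quad\text{for all }z.$$
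The difference $V(A'+z)-V(A'+z+1)$ decays more slowly than any exponential. So (13) and $\hat u\ge0$ give the claim for $z\ge z_*$ and large $n$, with $z_*$ independent of $n$. For $z\le z_*$ it follows from uniform convergence.

By Step 1, $W_{A'}^-(t,z)\le\hat u(t_n+t,z+x_0)\le W_{A'}^+(t,z)$ for all $t\ge0$. Since $\sup_{t,z}|W_{A'}^\pm-U|\to0$ as $A'\to\infty$, the theorem follows. ∎
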